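\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Hermitian matrices over the Eisenstein and Gaussian integers\\ with spectral radius at most $3/\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With finitely many exceptions, we determine the structure of the indecomposable Hermitian matrices with spectrum in $[-3/\sqrt2,3/\sqrt2]$ over the Eisenstein integers, the Gaussian integers, and every other imaginary quadratic integer ring. The description fails for every larger symmetric interval.
\end{abstract}

\section{Introduction}

Let $R$ be the ring of integers of an imaginary quadratic field, and put $\Lambda=3/\sqrt2=2.1213\dots$. Call a Hermitian $R$-matrix \textbf{small} if its spectral radius $\rho$ is at most $\Lambda$, and \textbf{cyclotomic} if $\rho\le2$. Greaves \cite{Gr} classified the cyclotomic matrices over $\Z[i]$ and $\Z[\omega]$, where $\omega=(1+\sqrt{-3})/2$. This completed the work of McKee and Smyth \cite{MS} over $\Z$ and of Taylor \cite{Ta} over the other imaginary quadratic integer rings. The matrices just beyond this range were studied in connection with Lehmer's problem \cite{MS2,GT}.

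Larger intervals have been treated for special classes of matrices. The graphs with $\rho\le\sqrt{2+\sqrt5}=2.058\dots$ were found in \cite{CDG,BN}. Wang, Dong, Hou and Li \cite{WDHL} found the signed graphs in that range, and Yu and van Dam \cite{YD} studied mixed graphs at the same threshold. For ordinary graphs, Woo and Neumaier \cite{WN} reached $\Lambda$. They showed that a connected small graph is a path or cycle with pendant paths (a quipu), or a star $K_{1,4}$ with one edge subdivided (a dagger).

Our aim is to extend the infinite families in Greaves's classification from $[-2,2]$ to $[-\Lambda,\Lambda]$, with no restriction on the entries. We show that every sufficiently large indecomposable small matrix is cyclotomic, a \emph{necklace}, or a \emph{knot}. Necklaces and knots are assembled from explicitly listed pieces. As in \cite{WN}, the result gives the possible shapes, and it does not say which path lengths are allowed in each shape. We do not list the finitely many exceptions.

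Instead of growing excluded subgraphs by computer, we eliminate vertices layer by layer. Elimination along a pendant path is a standard device, used for example by Hoffman \cite{Ho}. For a general layer it produces a Hermitian form, whose short vectors are the possible vertices of the next layer. At $\Lambda$ so few forms arise that they can be followed by hand.

Section~\ref{s:pre} fixes notation and Section~\ref{s:main} states the results. The layer method is developed in Section~\ref{s:lay}. Sections~\ref{s:proof} and~\ref{s:rest} contain the proofs of the theorems.

\section{Preliminaries}\label{s:pre}

\subsection{Matrices as graphs}

We identify a Hermitian $R$-matrix $A$ with the graph having weights $w(u,v)=A_{uv}$. Indecomposable matrices correspond to connected graphs, and subgraphs are always induced. The \textbf{charge} of $v$ is $w(v,v)$, and its \textbf{degree} is $\sum_u|w(u,v)|^2$. Degrees are diagonal entries of $A^2$, so in a small graph they are at most $4$.

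A \textbf{branch vertex} is adjacent to at least three other vertices. A \textbf{defect} is a charged vertex or an edge whose weight is not a unit. A path without defects is \textbf{plain}. A cycle with weights $\pm1$ is \textbf{negative} if their product is $-1$.

\subsection{Equivalence}

\textbf{Switching} is conjugation by a diagonal matrix of units of $R$. Two graphs are \textbf{equivalent} if they differ by switching and relabelling. In the proofs we identify equivalent graphs.

\subsection{Positivity and loads}

For a graph $G$ with matrix $A$, put
\[
Q(G)=3I-\sigma A,\qquad \sigma=\pm\sqrt2 .
\]
\emph{Unless we say otherwise, a statement involving $\sigma$ is asserted for both signs.} Since $9/2$ is not an algebraic integer, $\rho\ne\Lambda$. Hence $G$ is small if and only if $Q(G)\ge0$, and then $Q(G)>0$.

Let $T$ be a set of vertices with $Q(T)>0$, and let $\mathbf w$ be the vector of weights from $T$ to a vertex $v\notin T$. Eliminating $T$, that is, taking the Schur complement, subtracts $2\mathbf w^*Q(T)^{-1}\mathbf w$ from the diagonal entry at $v$. We call this the \textbf{load} of $T$ at $v$. By induction, a pendant plain path with $\ell$ vertices has load
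\begin{equation}\label{e:path}
1-1/(2^{\ell+1}-1).
\end{equation}

Write $E_\Pi$ for the diagonal indicator matrix of a vertex set $\Pi$. An uncharged leaf in $\Pi$ has diagonal entry $2$ in $Q-E_\Pi$. If its edge has unit weight, eliminating it subtracts $1$ at its neighbour. So \emph{attaching a plain path at $p\in\Pi$, and replacing $p$ in $\Pi$ by the far end of the path, does not affect whether $Q-E_\Pi$ is positive definite or semidefinite}. We call this \textbf{prolonging} $p$.

\section{Main results}\label{s:main}

\subsection{Beads}

A \textbf{bead} is one of the following uncharged graphs with weights $\pm1$. Each has two \textbf{ports}.
\begin{itemize}
\item An \textbf{edge}, whose ends are the ports.
\item A \textbf{leg}: a nontrivial path, with both ports at the same end.
\item A negative \textbf{quadrangle}, with any two of its vertices as ports and with a path, possibly trivial, attached at each of the other two.
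\item A \textbf{ladder} with \textbf{rungs} $\{x_k,x_k'\}$, $1\le k\le m$. The first port is joined to $x_1$ and $x_1'$ with weight $1$. Each vertex of rung $k+1$, or the second port if $k=m$, is joined to $x_k$ with weight $1$ and to $x'_k$ with weight $-1$. (This is the pattern of the graphs $T_{2k}$ in \cite{MS,Gr}.)
\item A \textbf{loop}: a negative even cycle with two antipodal vertices as ports. One or both ports may be \textbf{braced}. To brace $p$, glue a negative quadrangle along a cycle edge at $p$, and move the port to the new neighbour of $p$.
\end{itemize}
A \textbf{chain} is a sequence of beads in which the second port of each is identified with the first port of the next. A single vertex counts as a chain. Chains are bipartite, and a reversed chain is equivalent to a chain.

\subsection{Caps}

We now build rooted graphs in layers $L_0,L_1,\dots$, where $L_0$ is an uncharged root. A vertex of $L_{k+1}$ is specified by its \textbf{vector} of weights from $L_k$. Each layer has a \textbf{state}, which is a Hermitian form from Table~\ref{t:forms}. The root has state $\ip1$. The \textbf{value} of a vector is the value of the current form on it.

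We write $e_k$ for the coordinate vectors and $\theta$ for any element of $R$ of norm $2$, and we put
\[
a=(1,0),\quad b=(0,1),\quad d=(1,-1),\quad \eps^\pm=(1,-\omega^{\pm1}),\quad j=(1,1,1),\quad f_k=j-e_k .
\]
A vector or weight is available only if it is defined over $R$.

\begin{table}[ht]
\[
\begin{array}{c|l}
\ip g& g|x|^2\\
O_r&2\sum_{k=1}^r|x_k|^2\qquad(\text{so }O_1=\ip2)\\
X(\gamma)&|x+y|^2+\frac\gamma2|x-y|^2\\
U(\gamma)&\frac1{1-\gamma}|x+y|^2+\frac13|x-y|^2\\
Y(\gamma)&\frac2{12-11\gamma}\big(6(1-\gamma)|x|^2+(4-3\gamma)|y|^2+2\gamma|x+y|^2\big)\\
Z(\gamma)&|x+y|^2+\frac1{9(1-\gamma)}|x-y+2z|^2+\frac29|x-y-z|^2\\
W(\gamma)&2(|x|^2+|y|^2+|z|^2)-\frac{2-\gamma}3|x+y+z|^2\\
J_r&2|x_0|^2+2\sum_{k=1}^r|x_k+\frac23x_0|^2\\
V(m)&2|x|^2+\frac2m|2x+3y|^2\\
F&2|x-2y|^2+\frac23|2x-y|^2
\end{array}
\]
\caption{The states.}\label{t:forms}
\end{table}

\begin{table}[htp]
\centering\small\renewcommand{\arraystretch}{1.35}
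\begin{tabular}{p{2cm}|p{4.9cm}|p{8cm}}
State&Short vectors&Layers with several vertices, and their states\\\hline
$\ip1$&$1,\theta$&$(1,1)\to X(\frac23)$\\\hline
$\ip g$, $2<g<3$&$1$&\\\hline
$O_r$&$e_k$&$s$ distinct $e_k\to O_s$\\\hline
$X(\frac23)$&$a,b,d,\eps^\pm$; all $(x,y)$ with $|x|^2+|y|^2+|x+y|^2=4$&
$(a,a),(b,b),(d,d)\to U(\frac23)$;\newline $(a,b),(a,d),(b,-d)\to X(\frac67)$;\newline $(a,-b,-d)\to W(\frac23)$; $(\eps^+,\eps^-)\to O_2$;\newline one of $a,b,d$ with one of $\eps^\pm\to$ end\\\hline
$X(\gamma)$,\newline $\frac67\le\gamma<\frac65$&$a,b,d,\eps^\pm$;\newline if $\gamma<1$: $\theta a,\theta b,(1,\pm i)$&
$(a,b)\to X(\frac2{3-\gamma})$;\newline if $\gamma<\frac{12}{11}$: $(a,d),(b,-d)\to Y(\gamma)$;\newline if $\gamma<1$: $(a,a),(b,b)\to U(\gamma)$, $(a,b,d)\to Z(\gamma)$, $(\eps^+,\eps^-)\to$ end\\\hline
$X(\frac{18}5)$&$a,b$&\\\hline
$U(\gamma)$&$d,\theta d$&$(d,d)\to U(\frac23)$\\\hline
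$Y(\gamma)$&$d$ if $\gamma<\frac{16}{15}$; $a$ if $\gamma\le\frac{14}{15}$;\newline $b$ if $\gamma=\frac67$&$(a,d)\to V(7)$ if $\gamma=\frac67$, end if $\gamma=\frac{14}{15}$\\\hline
$Z(\gamma)$&$u=(1,-1,-1)$; $e_1,e_2$ if $\gamma\le\frac{14}{15}$;\newline $(1,0,-1),(0,1,1)$ if $\gamma=\frac67$&
if $\gamma=\frac67$: $(e_1,e_2)\to O_2$, $(e_1,u),(-e_2,u)\to V(5)$, $(e_1,-e_2,u)\to$ end\\\hline
$W(\gamma)$&$e_k,f_k,j$;\newline permutations of $(1,\omega,0)$;\newline if $\gamma=\frac23$: permutations of $(1,1,\omega^{\pm1})$&
$(e_k,-e_l)\to X(\frac6{7-2\gamma})$; $(e_1,e_2,e_3)\to W(\frac2{3-\gamma})$;\newline $(e_k,f_k)\to F$ if $\gamma=\frac23$, end otherwise;\newline $(f_k,-f_l)\to X(\frac{18}5)$ if $\gamma=\frac23$, end if $\gamma=\frac67$;\newline if $\gamma=\frac23$: $(f_1,f_2,f_3)\to$ end, and $j$ followed by $r$ distinct $e_k\to J_r$\\\hline
$J_r$&$e_1,\dots,e_r$; $o=(1,-1,\dots,-1)$;\newline $(1,0)$ if $r=1$&$s$ distinct $e_k\to O_s$;\newline if $r\le2$: $(e_k,-o)\to V(5-2r)$\\\hline
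$V(m)$&$d$ if $m\ge3$; $b$ if $m=7$&\\\hline
$F$&$(1,1)$&
\end{tabular}
\caption{The possible layers ($k\ne l$). The values $\gamma\le1$ that arise are $\frac23,\frac67,\frac{14}{15},\frac{30}{31},\dots$.}\label{t:rules}
\end{table}

The next layer is chosen by one of three rules, and one may stop at any time. Nothing follows an ``end'' or a state $\ip g$ with $g\ge3$.
\begin{enumerate}
\item[(R1)] Take one uncharged vertex with a vector from the second column of Table~\ref{t:rules}, of value $\nu$. If $\nu<2$, the vertex is an \textbf{exit} and we stop. Otherwise its state is $\ip{2/(3-\nu)}$.
\item[(R2)] Take uncharged, pairwise nonadjacent vertices as in the third column.
\item[(R3)] Take one of these layers and \textbf{decorate} it. A single vertex with $\nu<3-\sqrt2$ may receive charge $\pm1$, and is then not an exit. Two vertices may receive charges $c,c'$ and a mutual weight $w$, where $(c,c',w)$ is
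\begin{itemize}
\item $\pm(1,1,-1)$, if their vectors are equal;
\item $\pm(1,-1,0)$ or $(0,0,\pm i)$, if the layer leads to $X(\gamma)$ with $\gamma<1$;
\item $\pm(1,0,0)$ or $\pm(1,0,-1)$, if the layer is $L_1$.
\end{itemize}
A decorated layer is the last, with one exception. If $L_1$ is one vertex of charge $c$, it may be followed by one vertex with vector $1$, charge $-c$ and state $\ip2$.
\end{enumerate}
A graph built in this way is a \textbf{route}. A route without an exit is a \textbf{cap}. For example, over $\Z[\omega]$ the layers $(1,1)$ and $\eps^+$ give a cap that is a quadrangle with one weight $-\omega$. Its state is $\ip2$, so a plain path of any length may follow.

\subsection{Necklaces and knots}

A \textbf{string} is a chain, rooted at one end, with a cap attached by its root at the other end. An \textbf{open necklace} is a chain with a cap attached at each end. A \textbf{closed necklace} is obtained from a chain whose ends are at distance at least $3$ by switching at one end and then identifying the ends.

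Suppose that the first layers of a string are single vertices forming a plain path, possibly trivial, that ends at $v$. Suppose also that the next layer $L$ has $\sum_{x\in L}|w(v,x)|^2=2$. The \textbf{shadow} is an extra vertex $z$ in that layer, with $w(v,z)=1$ and
\begin{equation}\label{e:shadow}
w(z,y)=-\sum_{x\in L}w(v,x)w(x,y)
\end{equation}
for every $y$ beyond $v$, including $y=z$.

A \textbf{junction} is a string, a string with its shadow, or a rooted plain path followed by an edge of norm $3$ to an uncharged leaf. Its root is a \textbf{port}. If its cap finishes in one of the states
\begin{equation}\label{e:open}
\ip1,\qquad O_r,\qquad X(\gamma)\ \ (\gamma<\tfrac65),\qquad W(\gamma),
\end{equation}
then the vertices of the cap's last layer may also be taken as ports. So a junction has at most four ports.

A \textbf{knot} is a connected graph obtained from disjoint junctions by joining some disjoint pairs of ports by plain paths and attaching plain paths at the other ports. We require that all but at most three of the junctions are paths with a single port.

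\begin{theorem}[Small matrices]\label{t:main}
There is an effectively computable absolute constant $n_0$ with the following property. Let $R$ be $\Z[i]$, $\Z[\omega]$, or any other imaginary quadratic integer ring. Let $A$ be an indecomposable Hermitian $R$-matrix of order at least $n_0$ whose eigenvalues lie in $[-3/\sqrt2,3/\sqrt2]$. Then $A$ is cyclotomic, or is equivalent to a necklace or a knot.
\end{theorem}

\begin{theorem}[Shorter intervals]\label{t:short}
Let $\lambda<\Lambda$. Every indecomposable Hermitian $R$-matrix with $2<\rho\le\lambda$, and of sufficiently large order in terms of $\lambda$, is equivalent to a necklace.
\end{theorem}

The next result shows that every bead and cap occurs, and that $\Lambda$ cannot be increased.

\begin{theorem}[Sharpness]\label{t:sharp}\leavevmode
\begin{enumerate}
\item[(a)] A cap, a cap with its shadow, or an uncharged edge of norm $3$ remains small when a plain path of any length is attached at its root.
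\item[(b)] Every necklace becomes small when long enough plain paths are inserted between its consecutive beads and caps.
\item[(c)] If $\lambda>\Lambda$, every ordinary graph of maximum degree $3$ has a subdivision with $\rho\le\lambda$.
\end{enumerate}
\end{theorem}

Necklaces have no entries of norm $3$, so knots cannot be omitted from Theorem~\ref{t:main}. Beads and caps have at most four vertices in each layer, so necklaces and knots have bounded tree-width. So do cyclotomic graphs, by their classification. Hence the Hermitian $R$-matrices with $\rho\le\lambda$ have bounded tree-width if and only if $\lambda\le\Lambda$.

\section{Layers and Schur complements}\label{s:lay}

Call a connected graph $H$ with an uncharged root $v$ \textbf{admissible} if $Q(H)-E_v>0$. Let $L_k$ be the set of vertices at distance $k$ from $v$, let $D_k$ be its adjacency matrix, and let $B_k$ be the matrix of weights from $L_k$ to $L_{k+1}$. Block elimination shows that $H$ is admissible if and only if all the pivots
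\[
M_0=(2),\qquad M_{k+1}=3I-\sigma D_{k+1}-2B_k^*M_k^{-1}B_k
\]
are positive definite. Attach to $L_k$ the form with matrix $2M_k^{-1}$. Then $M_{k+1}=P-\sigma D_{k+1}$, where $P$ is $3I$ minus the Gram matrix of the vectors of $L_{k+1}$ under this form.

\subsection{Derivation of the rules}

\begin{lemma}[Layers]\label{l:layers}
Up to its first exit, an admissible graph is equivalent to a route, and the forms $2M_k^{-1}$ are the listed states. Conversely, every route is admissible.
\end{lemma}

\begin{proof}
Suppose that the current form is a state, and so does not depend on $\sigma$. Averaging over $\sigma$ gives $P>0$. We first find the lists of vectors with $P>0$, and then the possible $D=D_{k+1}$.

Switching lets us take vectors up to units. Each vector must be \emph{short}, meaning nonzero and of value less than $3$. Two vectors with values $\nu,\nu'$ and inner product $s$ can occur together only if
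\begin{equation}\label{e:pair}
(3-\nu)(3-\nu')-|s|^2>0 .
\end{equation}
A repeated vector counts as that vector multiplied by $\sqrt2$, so it needs $\nu<3/2$. When $D=0$ the new form is $2P^{-1}$, and inverting $P$ gives the states in the third column of Table~\ref{t:rules}.

We use one arithmetic fact. Suppose that three elements of $R$, not all zero, have sum $0$ and total norm at most $4$. Then their norms are $(1,1,0)$, $(1,1,1)$, $(2,2,0)$ or $(2,1,1)$ in some order. The second pattern occurs only in $\Z[\omega]$, which has no element of norm $2$. The last occurs only in $\Z[i]$.

The rows for $\ip g$ and $O_r$ are immediate. So is the row for $U(\gamma)$, where $1/(1-\gamma)\ge3$ forces $x+y=0$.

\paragraph{The state $X(2/3)$.}
The form equals $\frac23(|x|^2+|y|^2+|x+y|^2)$. This gives the listed short vectors, of values $\frac43$, $2$ and $\frac83$, and shows that $a,b,d$ play symmetric roles. In any $X(\gamma)$, the left side of \eqref{e:pair} is
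\[
9-3(\nu+\nu')+2\gamma|\Delta|^2,
\]
where $\Delta\in R$ is the determinant of the two vectors and $2\gamma|\Delta|^2\le\nu\nu'$.

If $\nu=\frac83$, then $\nu'$ is $\frac43$ or $\frac83$, and $|\Delta|^2$ is at most $2$ or $5$ respectively. The expression is then negative, so such a vector occurs alone. All other pairs are allowed, except a repeated $\eps^\pm$.

The triples $(a,a,a)$, $(a,a,b)$ and $(a,a,\eps^\pm)$ fail by the same formula. We have $|\ip{a,\eps^\pm}|^2=\frac43$ and $\ip{\eps^+,\eps^-}=0$, and the matrix $P$ of $(a,b)$ is at most $\frac73I$. So $(a,b,\eps^\pm)$ has a Schur complement at most $1-\frac87$, and $(a,\eps^+,\eps^-)$ has one equal to $\frac53-\frac83$. Thus $\{a,b,d\}$ is the only triple, and there is no larger layer.

\paragraph{The states $X(\gamma)$ with $\gamma\ge6/7$.}
The form increases with $\gamma$, so only the vectors and layers just found can occur. The values of $a,d,\eps^\pm$ are $1+\frac\gamma2$, $2\gamma$, $1+\frac{3\gamma}2$. The vectors that had value $\frac83$ now have value $2+\gamma$, $1+\frac{5\gamma}2$ or $4\gamma$, and only the first can be short. The left side of \eqref{e:pair} is as follows.
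\[
\begin{array}{cccccc}
(a,b)&(a,a),\ (\eps^+,\eps^-)&(a,d)&(d,d)&(a,\eps^\pm)&(d,\eps^\pm)\\
3-\gamma&3-3\gamma&6-\frac{11}2\gamma&9-12\gamma&3-4\gamma&6-\frac{17}2\gamma
\end{array}
\]
The Gram matrix of $(a,b,d)$ has eigenvalues $0,2,3\gamma$. This gives both remaining rows for $X$, and shows that $X(\gamma)$ has no short vector if $\gamma\ge4$.

\paragraph{The states $Y(\gamma)$.}
The form has determinant $8/(12-11\gamma)$, and $d$ has value $(20-18\gamma)/(12-11\gamma)\ge\frac{16}9$. Completing the square shows that the form is at least $4|x+y|^2/(10-9\gamma)$. So for $\gamma\ge\frac{30}{31}$ only $d$ can be short. The other two forms are
\[
Y(\tfrac67)=\tfrac19(6|x|^2+10|y|^2+12|x+y|^2),\qquad
Y(\tfrac{14}{15})=\tfrac1{13}(6|x|^2+18|y|^2+28|x+y|^2).
\]
Their short vectors are as listed, and only $(a,d)$ satisfies \eqref{e:pair}.

\paragraph{The states $Z(\gamma)$.}
Put $\xi=x+y$, $\eta=x-y+2z$ and $\zeta=x-y-z$. Then $\xi\equiv\eta\pmod2$ and $\eta\equiv\zeta\pmod3$, and the coefficient of $|\eta|^2$ is at least $\frac79$. A short vector with $\eta=0$ is $u$, of value $2$.

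Otherwise $1\le|\eta|^2\le3$, so $\xi\ne0$, and $|\xi|^2$ has the parity of $|\eta|^2$. This forces $\eta$ to be a unit, say $1$. Then $\xi=\pm1$ and $\zeta\in\{1,-2\}$, which gives the listed vectors.

For $\gamma=\frac67$, the vectors with $\zeta=-2$ have value $\frac83$, and their inner products with other short vectors have modulus at least $\frac23$. So they occur alone. The vectors $e_1,-e_2,u$ have value $2$, with $\ip{e_1,e_2}=0$ and $\ip{e_1,u}=\ip{-e_2,u}=\frac23$. For $\gamma=\frac{14}{15}$, the vectors $e_1,e_2$ have value $\frac{26}9$ and no pair satisfies \eqref{e:pair}.

\paragraph{The states $W(\gamma)$.}
Put $S=|x-y|^2+|y-z|^2+|z-x|^2$ and $t=|x+y+z|^2$. The form is $\frac23S+\frac\gamma3t$, and $S+t=3(|x|^2+|y|^2+|z|^2)$. A short vector therefore has
\[
(S,t)=(2,1),\ (2,4),\ (0,9),\ (3,3)\text{ or }(2,7),
\]
the last only if $\gamma=\frac23$. These give the types $e$, $f$, $j$, $h=(1,\omega,0)$ and $h'=(1,1,\omega^{\pm1})$.

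Let $\gamma=\frac23$. Then $9(3-\nu)$ is $13,7,9,3,1$ for the five types. For distinct vectors, $|9s|^2$ is at least the following.
\[
\begin{array}{c|ccccc}
&e&f&j&h&h'\\\hline
e&16&64&36&48&76\\
f&&4&144&84&124\\
j&&&&108&252\\
h&&&&36&12\\
h'&&&&&4
\end{array}
\]
The entries in the first three columns are exact, except that $(e_k,f_l)$ gives $100$ when $k\ne l$. So the allowed pairs are $(e_k,e_l)$, $(e_k,f_k)$, $(e_k,j)$ and $(f_k,f_l)$. The form increases with $\gamma$, so no other pair is ever allowed. For general $\gamma$, the left side of \eqref{e:pair} for these four pairs is $(7-2\gamma)/3$, $1-\gamma$, $5-6\gamma$ and $(7-8\gamma)/3$. The table lists every set of pairwise allowed vectors.

\paragraph{The states $J_r$, $V(m)$ and $F$.}
The only elements of $2+3R$ with norm at most $4$ are $-1$ and $2$. This gives the listed short vectors. (For $F$, note that $(x-2y)+(2x-y)\in3R$.) In $J_r$, the $e_k$ are orthogonal and have value $2$. The vector $o$ has value $2+\frac{2r}9$, and $\ip{e_k,o}=-\frac23$. So $o$ can occur with $s$ of the $e_k$ exactly when $2r+4s<9$. The remaining pairs in $J_1$ and $V(7)$ fail \eqref{e:pair}.

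\paragraph{The ends.}
For the layers marked ``end'', the forms $2P^{-1}$ are, up to switching and in the order of the table,
\begin{gather*}
2|\sqrt{-3}\,x+2y|^2+2|y|^2,\qquad X\big(\tfrac2{3-3\gamma}\big),\qquad \tfrac{26}5|x|^2+\tfrac{10}3|y+\tfrac65x|^2,\\
2(|x|^2+|y|^2+|2x+2y+3z|^2),\qquad \tfrac2{3-3\gamma}|x-2y|^2+\tfrac23|2x-y|^2,\\
X(42),\qquad 2(|x|^2+|y|^2+|z|^2)+\tfrac43|x+y+z|^2,
\end{gather*}
where $\frac67\le\gamma<1$. Each is positive definite and has no short vector.

\paragraph{Decorations.}
Call a vector \emph{light} if its value is less than $3-\sqrt2$. Only a vertex with a light vector can be charged, and its charge is $\pm1$.

The pairs with exactly one light vector are $(a,\eps^\pm)$ in $X(\frac23)$, $(a,d)$ in $X(\gamma)$ with $\gamma\ge\frac67$, and $(e_k,j)$, $(e_k,f_k)$ in $W(\frac23)$, up to symmetry. In each case $\det P\le3-\nu'$, where $\nu'$ is the larger value, and this rules out a charge. For any pair, the mean of $\det(P-\sigma D)$ is $\det P+2\det D$. Hence an edge must join two light vertices.

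For two light vertices, $P$ has diagonal entries $r=2-\frac\gamma2$ and off-diagonal entries $-s$. Here $s=1-\frac\gamma2$ for distinct vectors and $s=1+\frac\gamma2$ for equal ones. The parameter $\gamma$ is that of $X(\gamma)$, or is $0$ in $\ip1$, $\frac23$ in $U$, and $\frac{10}9$ in $W(\frac23)$. Positivity means
\[
r^2-s^2+2(cc'-|w|^2)>\sqrt2\,\big|r(c+c')+s(w+\bar w)\big| .
\]
For $\gamma=0$, the nonzero solutions are the five types in (R3), up to the order of the vertices. Since $P$ decreases with $\gamma$, no further types arise. Substitution shows that for $\gamma\ge\frac23$ they survive exactly as stated in (R3).

The only larger layer still to be considered is $\{a,b,d\}$, and by monotonicity we may take $\gamma=\frac23$. Use the vectors $a,-b,-d$. The three charges are pairwise opposite, so they vanish. Thus $D$ is $i$ times an integer skew matrix, with axial vector $\mathbf k$ say. Then $\det(P-\sigma D)=3-2\mathbf k^\top P\mathbf k$. Since $P$ is $I$ plus $\frac23$ times the all-ones matrix, this is negative unless $\mathbf k=0$.

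Finally, a vertex following a decorated layer must be short for the mean of the two forms $2(P-\sigma D)^{-1}$. For the decorated pairs, this mean is at least
\[
|x+y|^2+3|x-y|^2\ \text{ for }\pm(1,1,-1),\qquad 3|x|^2+|3x+2y|^2\ \text{ for }\pm(1,0,0),
\]
and at least $3|x+y|^2+|x-y|^2$ for the other types. None of these has a short vector.

For one charged vertex with $r=3-\nu$, the mean is $\ip{2r/(r^2-2)}$. This has no short vector if $r\le\frac53$. Otherwise $r=2$, the layer is $L_1$, and the form is $\ip{2+\sigma c}$. The next layer is then one vertex with vector $1$ and some charge $c'$. Its pivot is $1-\sigma(c+c')$, so $c'=-c$ and its state is $\ip2$.
\end{proof}

\subsection{Strings and junctions}

\begin{lemma}[Strings]\label{l:string}
A route ending in an exit is a chain, and every bead followed by a suitable plain path is such a route. Every admissible graph is a string.
\end{lemma}

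\begin{proof}
The vectors of value less than $2$ are: $1$ in $\ip1$; $a,b$ in $X(\gamma)$ with $\gamma<\frac65$; $d$ in $U$; $d$ in $X(\gamma)$ or $Y(\gamma)$ with $\gamma<1$; and $e_k$ in $W$.

So a route to an exit is an edge, or has two vertices in $L_1$. In the latter case, $L_2=(d)$ or $(d,d)$ gives a ladder. Otherwise the route grows plain arms in one of three ways: two arms from the root, two arms from adjacent vertices of a negative quadrangle, or (through $W$) three arms from such a quadrangle. The exit is then reached in one of two ways.
\begin{itemize}
\item All arms but one stop. This gives a leg or a quadrangle bead, followed by edges, and then by a ladder if $(a,a)$ or $(b,b)$ is used.
\item Two arms meet at $d$ in a state $X(\gamma)$ with $\gamma<1$. This cannot happen after $W$, and it gives a loop. The first port is braced if the arms began at a quadrangle, and the second is braced if the route passes through $Y(\gamma)$.
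\end{itemize}
The arms may have any lengths, so every bead arises.

An exit has value $\nu\ge1$, so its pivot is at most $2$. In an admissible graph, the exit and the later layers therefore form an admissible graph again. The last assertion follows from Lemma~\ref{l:layers} by induction.
\end{proof}

The semidefinite case needs no further enumeration, because of a parity argument.

\begin{lemma}[Shadows]\label{l:shadow}
Let $H$ be connected with an uncharged root $v$, and let $Q(H)-E_v\ge0$. Then $H$ is a junction with the single port $v$.
\end{lemma}

\begin{proof}
Undo prolonging as far as possible. We may assume that $v$ has a neighbour. Let $\mathbf w$ be the vector of weights into $v$, and let $A'$ be the matrix of $H-v$. Eliminating $v$ leaves
\[
S=3I-\sigma A'-\mathbf w\mathbf w^*\ge0 .
\]
Averaging over $\sigma$ gives $|\mathbf w|^2\le3$.

Suppose that $|\mathbf w|^2=2$. Then $\det S$ is a polynomial in $\sigma$ over $\Z$ whose constant term $\det(3I-\mathbf w\mathbf w^*)$ is odd. So $\det S\ne0$.

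Suppose that $|\mathbf w|^2=1$. Then the neighbour of $v$ has charge $c=\pm1$ and pivot $2-\sigma c>0$. Eliminating it leaves a matrix $3I-\sigma A''-(2+\sigma c)\mathbf w'\mathbf w'^*$, whose determinant again has odd constant term. In both cases $H$ is admissible, and so is a string.

Suppose that $|\mathbf w|^2=3$. Then $\mathbf w^*S\mathbf w=-\sigma\mathbf w^*A'\mathbf w$ is nonnegative for both signs, and so is zero. Hence $S\mathbf w=0$, that is, $A'\mathbf w=0$. If $v$ has one neighbour, that neighbour is an uncharged leaf. Otherwise we may assume that $w(v,z)=1$ for some $z$, and $A'\mathbf w=0$ is exactly \eqref{e:shadow}. It follows that $H-z$ is connected. Its root has degree $2$, so it is a string, and $z$ is its shadow.
\end{proof}

\begin{lemma}[Several ports]\label{l:ports}
Let $K$ be connected, let $\Pi$ be a set of uncharged vertices, and let $p\in\Pi$.
\begin{enumerate}
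\item[(a)] If $Q(K)-E_\Pi\ge0$, then prolonging the other members of $\Pi$ to distance $|K|+1$ from $p$ gives a junction with these ports.
\item[(b)] If $Q(K)-E_\Pi>0$, then $|\Pi|\le2$. If $|\Pi|=2$, then $K$ is a chain with ends $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:shadow} we may assume that $|\Pi|\ge2$, and the prolonged graph is a string, possibly with a shadow. In (b) it is admissible, so there is no shadow. Its last layer $L$ consists of the prolonged ports.

Delete any shadow, and suppose that the cap $H$, with root $v$, is nontrivial. As in Lemma~\ref{l:string}, eliminating the chain gives $Q(H)-E_v-E_L\ge0$. So the last pivot of $H$ is at least $I$, and its last state is at most $2\sum|x_k|^2$. Every state outside \eqref{e:open}, and every end, has value greater than $2$ at some coordinate vector. This proves (a).

In (b) the bound on the last state is strict. But $O_r$, $X(\gamma)$ and $W(\gamma)$ attain it at $e_1$, $(1,1)$ and $(1,-1,0)$ respectively. So the cap is trivial, $|\Pi|=2$, and the prolonged graph is a chain. The added edges are bridges separating its ends, so they are edge beads, and we remove them.
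\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $G$ be connected, small and not cyclotomic. In this section, ``bounded'' means bounded by an effectively computable absolute constant.

\subsection{Anchors}

An \textbf{anchor} at $v$ is a vertex set whose load at $v$ is at least $1$. Two uncharged nonadjacent neighbours of $v$ form an anchor, since their load is at least $\frac43$. An anchor can be extended along a plain path that has no other edges to it, because $g\ge1$ implies $2/(3-g)\ge1$ for $g<3$.

Let $H$ be a subgraph of $G$, and suppose that each $p\in\Pi\subseteq H$ has an anchor outside $H$ whose only neighbour in $H$ is $p$. If the anchors are disjoint and mutually nonadjacent, eliminating them gives
\begin{equation}\label{e:anch}
Q(H)-E_\Pi>0 .
\end{equation}

\begin{lemma}[Forks]\label{l:fork}
Let $v,v'$ be adjacent uncharged vertices of $G$. Any two other neighbours of $v$ that are not adjacent to $v'$ form an anchor at $v$.
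\end{lemma}

\begin{proof}
Let the pair have matrix $D$, weight vector $\mathbf w$ and load $g$. Since $3I-\sigma D<6I$, we have $g>|\mathbf w|^2/3$. So assume that $|\mathbf w|^2=2$, and put $k=\mathbf w^*D\mathbf w\in\Z$. The Cauchy--Schwarz inequality gives $g\ge8/(6-\sigma k)$. The load of $v'$ is at least $\frac23$, so $g<\frac73$ for both signs. This forces $|k|\le1$, and hence $g\ge8/(6+\sqrt2)>1$.
\end{proof}

\begin{lemma}[Paths]\label{l:paths}
A small path has at most $22$ defects.
\end{lemma}

\begin{proof}
Let the path be $v_1\dots v_n$, where we may assume that $n\ge9$. Write $c_k$ for the charges and $w_k=w(v_{k-1},v_k)$. Eliminating from $v_1$ gives positive pivots $2/g_k$, where
\[
g_k=2/(3-\sigma c_k-|w_k|^2g_{k-1}),\qquad g_0=0 .
\]
Thus $g_k\ge2/(3+\sqrt2)$ for $k\ge1$, and $g_k>0.78$ if $k\ge2$ and $c_k=0$.

Some $v_m$ with $m\in\{2,4,6,8\}$ is uncharged. Otherwise the principal submatrix of $A^2$ on these four vertices would have an eigenvalue at least $3+2\cos(\pi/5)>\frac92$. There are at most $14$ defects up to $v_m$.

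Let $k>m$ be least with $c_k\ne0$ or $|w_k|>1$. We may assume that $k$ exists and that $k+2\le n$. We claim that some $l\in\{k,k+1,k+2\}$ has $g_l\ge1$ for both signs. If $c_k=0$, take $l=k$.

Otherwise, for the sign with $\sigma c_k>0$, we have $g_k>2/(2.22-\sqrt2)>1+\sqrt2$. If $c_{k+1}=0$ then $g_{k+1}>3$, which forces $c_{k+2}\ne0$. Let $v_l$ be the first charged vertex after $v_k$. Since $g_{l-1}>1+\sqrt2$, positivity forces $c_l=-c_k$, and then $g_l>1$. For the other sign, $g_l\ge2/(3-\sqrt2)>1$. This proves the claim.

Hence $v_l\dots v_n$, with the charge of $v_l$ erased, is admissible. By the rules it has at most two defects. There are at most six defects after $v_m$ and up to $v_l$.
\end{proof}

\begin{lemma}[Cutting]\label{l:cut}
Let $\Sigma\subseteq G$ be a chain whose ends $p,q$ are at distance at least $4$ in $\Sigma$, and whose other vertices have no neighbours outside $\Sigma$. Let $G'$ be obtained from $G$ by deleting those other vertices. If $Q(G')-E_{\{p,q\}}>0$, then $G$ is a necklace.
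\end{lemma}

\begin{proof}
If $G'$ is disconnected, its two components are strings rooted at $p$ and $q$, so $G$ is an open necklace. Otherwise $G'$ is a chain by Lemma~\ref{l:ports}(b). The switchings of $\Sigma$ and $G'$ can be made to agree at $p$, and they differ by a unit at $q$. So $G$ is a closed necklace.
\end{proof}

\subsection{Graphs with many branch vertices}

\begin{lemma}\label{l:many}
Either $G$ is a necklace, or it has a bounded number of branch vertices and defects.
\end{lemma}

\begin{proof}
\emph{Case 1: $G$ contains eleven consecutive rungs $\{x_k,x'_k\}$ of a ladder.} The vertices of rungs $2,\dots,10$ already have degree $4$, so they have no other neighbours. Let $G'$ be obtained by deleting $x'_4$, $x'_8$ and rungs $5,6,7$. Rungs $5$ and $7$ are anchors at $x_4$ and $x_8$. So $G'$ consists of two strings rooted at these vertices, or is a chain between them.

From either root, the first two layers lead to the state $U(\frac23)$. By the rules, the rungs continue until they reach an exit or the graph finishes. It can finish with a rung, a vertex $\theta d$, a charged vertex $d$, or a decorated rung.

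Restoring the deleted vertices joins these rungs into one longer ladder. If this ladder ends in an exit on at least one side, it is a bead or a cap, and $G$ is a necklace. Otherwise it closes up or finishes on both sides. Then $G$ is contained, up to sign, in a graph of the form $T^{(x)}_{2k}$, $C_{2k}$, $C_{2k+1}$, $C^{++}_{2k}$ or $C^{+-}_{2k}$ of \cite{Gr}, with $x$ any unit and with elements of norm $2$ in place of $1+i$. These satisfy $A^2=4I$, contrary to $G$ not being cyclotomic.

\emph{Case 2: there is no such ladder.} Then every bead or cap in $G$ has a bounded number of branch vertices. Indeed, apart from $U\to U$, the steps in Table~\ref{t:rules} that can be repeated only lengthen plain arms.

Suppose that $G$ has many branch vertices. Here and below, ``many'' means a number that tends effectively to infinity with the number of branch vertices of $G$. In a breadth-first tree, each vertex has at most four children, and only the root and branch vertices have more than one. So some geodesic contains many branch vertices. By Lemma~\ref{l:paths}, so does some plain geodesic $v_0\dots v_n$.

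Let $v_k$ be its first branch vertex with $k\ge1$, and let $y$ be a neighbour of $v_k$ off the geodesic. Let $v_l$ be the last neighbour of $y$ on the geodesic, so that $k\le l\le k+2$. By Lemma~\ref{l:fork}, $\{v_{l-1},y\}$ is an anchor at $v_l$. Delete this anchor and its neighbours other than $v_l$, at most eight vertices in all. The component $H$ of $v_l$ is admissible, and so is a string. It contains $v_l\dots v_n$, and at most $32$ of its vertices have neighbours outside it.

Thus the chain of $H$ has many beads that are not edges. Each vertex lies in at most four beads. So there is a subchain $\Sigma$ that avoids those $32$ vertices, has ends at distance at least $4$, and begins and ends with a bead other than an edge. Each end has two nonadjacent neighbours in $\Sigma$, which form an anchor. By \eqref{e:anch} and Lemma~\ref{l:cut}, $G$ is a necklace.

If instead the number of branch vertices is bounded, delete them (or any one vertex, if there are none). A bounded number of paths remain, and Lemma~\ref{l:paths} bounds the number of defects.
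\end{proof}

\subsection{Graphs with few branch vertices}\label{s:few}

Call a vertex \textbf{special} if it is a branch vertex, is charged, or meets an edge whose weight is not a unit. By Lemma~\ref{l:many} we may assume that the number of special vertices is bounded. There is at least one, since $G$ is not cyclotomic.

Let $C$ be the set of vertices within distance $3$ of a special vertex. The components of $G-C$ are plain paths, which we call \textbf{threads}, and their number is bounded. While some thread has fewer than $13|C|$ vertices, add it to $C$. The final set $C$ is still bounded, and we take $n_0$ larger than this bound. Then at least one thread remains.

A \textbf{port} of a component $K$ of $C$ is a vertex adjacent to a thread. It is a leaf of $K$, at distance $3$ from the nearest special vertex. Every component has a port.

\begin{lemma}\label{l:semi}
If $K$ is a component of $C$ with set of ports $\Pi$, then $Q(K)-E_\Pi\ge0$.
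\end{lemma}

\begin{proof}
The threads provide disjoint, mutually nonadjacent pendant paths with $6|K|$ vertices at the ports. By \eqref{e:path}, the eigenvalues of $Q(K)-E_\Pi$ lie in $(-2^{-6|K|},6)$. The product of the characteristic polynomials for the two signs is a monic integer polynomial of degree $2|K|$. Its nonzero roots have product of modulus at least $1$, so each has modulus at least $6^{-2|K|}>2^{-6|K|}$. Hence none is negative.
\end{proof}

By Lemma~\ref{l:ports}(a), each component of $C$ becomes a junction when it is prolonged a short way into the threads. Call a component a \textbf{node} unless it is a path with a single port. If there are at most three nodes, then $G$ is a knot. The next lemma therefore completes the proof of Theorem~\ref{t:main}.

\begin{lemma}
If there are at least four nodes, then $G$ is a necklace.
\end{lemma}

\begin{proof}
\emph{Step 1: a node supplies an anchor along each of its threads.} Root the node at the relevant port. By Lemma~\ref{l:shadow} it is a junction. Follow its layers while they form a plain path, ending at $v$ say. If the next layer has at least two vertices, Lemma~\ref{l:fork} gives an anchor at $v$. If it is one vertex joined by a weight of norm at least $2$, that vertex is uncharged and has load at least $\frac43$.

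Otherwise it is one charged vertex, and the rules show that the node is a path. It then has a second port, so it continues from $v$ with unit weights and charges $c,-c,0,0$. These four vertices have load
\[
2\Big/\Big(3\pm\sqrt2-\frac2{3\mp\sqrt2-6/7}\Big)>1 .
\]
In each case the anchor extends along the thread.

Call two distinct nodes \emph{linked} if a thread joins them, and \emph{doubly linked} if at least two threads do. A node linked to three others would satisfy \eqref{e:anch} with three ports, contrary to Lemma~\ref{l:ports}(b). So the links arrange the nodes in a path or a cycle.

\emph{Step 2: no node is doubly linked to two others.} Suppose that $K_2$ is doubly linked to $K_1$ and $K_3$. By symmetry we may assume that $K_3$ is linked to a fourth node $K_4$. Let $p,p'$ be ports of $K_2$ leading to $K_1$, and let $q$ be a port of $K_3$ leading to $K_4$. Let $H$ consist of $K_2$, $K_3$ and two threads between them. The anchors from $K_1$ and $K_4$ show that $H$ is a chain from $p$ to $q$.

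A cycle through both threads lies in one bead. The cycle is long, so this bead is a ladder or a loop and has no leaves. Let $s$ be its port on the side of $p$, and let $S$ be the part of the chain from $p$ to $s$. Since $K_2$ is connected, contains $p$ and meets the cycle, we have $s\in K_2$ and $S\subseteq K_2$. Likewise the other port of the bead lies in $K_3$. Hence the leaf $p'$ lies in $S$.

The two neighbours of $s$ in the bead lie in $K_2$ and have load $\frac43$. So Lemma~\ref{l:semi} gives
\[
Q(S)-E_p-E_{p'}-\tfrac43E_s\ge0 .
\]
Since $S$ has no triangles, it contains either a path from $p$ to $p'$ through $s$, or a subdivided claw with leaves $p,p',s$. Restrict to this subgraph and eliminate its arms. The arms from $p$ and $p'$ each subtract $1$ at the centre, and the term from $s$ subtracts more than $1$. The last pivot is negative, a contradiction.

\emph{Step 3.} Suppose that the nodes form a path. By Step 2, some link is a single thread, and this thread separates $G$. Each side supplies an anchor for the other. So both sides are strings, and $G$ is an open necklace.

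Suppose that the nodes form a cycle. By Step 2, the links that are single threads cut $G$ into pieces with one or two nodes each. There are at least four nodes, so the two threads leaving a piece lead to two different nodes outside it. By Step 1 and Lemma~\ref{l:ports}(b), every piece is a chain. So $G$ is a closed necklace.
\end{proof}

\section{Shorter and longer intervals}\label{s:rest}

\begin{proof}[Proof of Theorem~\ref{t:short}]
By Lemma~\ref{l:many}, we may assume that $G$ contains a plain path without branch vertices that is as long as we please. Put $\kappa=\sqrt2\lambda$, so that $2\sqrt2<\kappa<3$ and $\kappa I-\sigma A\ge0$. For this matrix, the loads of pendant plain paths satisfy $g_0=0$ and $g_{\ell+1}=2/(\kappa-g_\ell)$. They increase to the smaller root of $g^2-\kappa g+2$, which exceeds $1$.

Choose $\ell$ with $g_\ell\ge1$. Let $\Sigma$ be such a path, with ends $p,q$ and $2\ell+1$ interior vertices. Delete its middle vertex and eliminate the other interior vertices. In the notation of Lemma~\ref{l:cut}, this gives $Q(G')-E_{\{p,q\}}\ge(3-\kappa)I>0$. So $G$ is a necklace.
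\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
(a) Caps are admissible by Lemma~\ref{l:layers}. After adding a shadow $z$, the matrix $S$ in the proof of Lemma~\ref{l:shadow} has the null vector $\mathbf w$, which is nonzero at $z$. Deleting $z$ from $S$ leaves a positive definite matrix, so $S\ge0$. For an edge of norm $3$ we have $S=0$. Thus $Q(H)-E_v\ge0$ in every case, and a pendant plain path has load less than $1$.

(b) By Lemma~\ref{l:string}, a bead $K$ with ports $p,q$ can be prolonged to a route ending in an exit. The last pivot is $3-\nu>1$, so $Q(K)-E_p-E_q>0$. A cap satisfies the same inequality with its root as the only port. Eliminating an inserted path with $\ell$ interior vertices subtracts a $2\times2$ matrix at its two ends. This matrix has diagonal entries \eqref{e:path} and off-diagonal entries of modulus $2^{(\ell+1)/2}/(2^{\ell+1}-1)$, so it tends to $I$. The resulting Schur complement therefore tends to a direct sum of positive definite matrices.

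(c) This is well known (compare \cite{HS}), and we include the short proof. Choose $0<z<1/\sqrt2$ with $z+1/z<\lambda$. Replace every edge by a path of length $\ell$, and put $x=z^k+z^{\ell-k}$ at its $k$th vertex. At the new vertices, $Ax=(z+1/z)x$. At the old vertices, $Ax\le3(z+z^{\ell-1})\le\lambda x$ once $\ell$ is large. Since $x$ is positive, $\rho\le\lambda$.
\end{proof}

\end{document}
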